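# Typical contractions on the classical Banach spaces have invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a typical contraction, in the sense of Baire category, on ℓ_p, L_p, c₀, C[0,1] or the Gurariĭ space has non-trivial invariant subspaces and is in fact a reflexive operator. This solves a problem of Grivaux, Matheron and Menet. We also answer their second question: for 1<p<∞, p≠2, the weak, strong and strong\* operator topologies on the contractions of ℓ_p have the same comeager sets. Finally, we show that the typical contraction on the Gurariĭ space is unique up to isometric conjugacy, and we determine its restrictions to invariant subspaces.

## 1. Introduction

Banach spaces are real or complex, except the Gurariĭ space $\mathbb G$, which is real. Invariant subspaces are closed. We write $\mathcal B(X)$ for the set of contractions on $X$. A contraction $T$ is *strict* if $\|T\|<1$, and *strongly stable* if $T^nx\to0$ for all $x$.

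For separable $X$, the set $\mathcal B(X)$ is Polish in the strong operator topology (SOT). If $X^*$ is separable, it is also Polish in the topology SOT\* of pointwise convergence of operators and their adjoints. The weak operator topology is denoted by WOT. A property is *typical* if it holds on a comeager set. The topology is SOT unless stated otherwise.

### Known results

Banakh and Garbulińska-Węgrzyn [BG] proved that a typical contraction on $\mathbb G$ is universal, and is unique up to replacing $T$ by $gTh$, where $g,h$ are surjective isometries. This equivalence does not preserve powers, spectra or invariant subspaces. So it leaves open how the typical contraction acts as an operator of a space into itself.

On Hilbert space, Eisner and Mátrai [EM] showed that a typical contraction is unitarily equivalent to the backward shift of infinite multiplicity. Grivaux, Matheron and Menet then posed two problems.

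**Problem 1** ([GMM1]; see also the survey [CP]). Does a typical contraction on $\ell_p$ or $c_0$ have a non-trivial invariant subspace?

In [GMM1], which uses complex scalars, the answer is shown to be positive for $\ell_1$, and for $\ell_2$ also in SOT\*. For the other $\ell_p$ the authors obtain an invariant closed cone, and for $c_0$ a non-zero non-supercyclic vector. They also show that a typical contraction on $c_0$, or on $\ell_p$ with $p>2$, has no eigenvalue.

Individual operators need not have invariant subspaces. Read constructed examples on $\ell_1$ and $c_0$ [R1, R2]. Recent preprints give examples on Hilbert space and on the reflexive $L_p$ spaces; see [Q1, Q2] and the references there. We do not use these constructions.

**Problem 2** ([GMM2, Question 1.1]). For $1<p<\infty$, $p\ne2$, do the natural topologies between WOT and SOT\* have the same comeager sets in $\mathcal B(\ell_p)$?

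In [GMM2] this is proved for real $\ell_3$ and $\ell_{3/2}$, and for certain pairs of topologies for the other $p$. It fails for $p=2$.

### New results

An operator $T$ is *reflexive* if every bounded operator that preserves all invariant subspaces of $T$ lies in the WOT-closure of the polynomials in $T$.

**Theorem A.** *Let $X$ be one of the following spaces:*

1. *$\ell_p(Y)$ with $1\le p<\infty$, or $c_0(Y)$, where $Y\neq0$ is any separable Banach space (this includes $\ell_p$, $c_0$ and $L_p[0,1]=\ell_p(L_p[0,1])$);*
2. *$C(K)$, where $K$ is a compact metric space without isolated points;*
3. *the Gurariĭ space $\mathbb G$.*

*A typical $T\in\mathcal B(X)$ has the following properties.*

**(a)** *There are invariant subspaces $M_0\subset M$ with $\dim M/M_0=\infty$ such that every closed subspace between them is invariant. In particular, $T$ has non-trivial invariant subspaces.*

**(b)** *$T$ is reflexive.*

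**(c)** *Suppose $X=c_0$, or $X=\ell_p$ with $1<p<\infty$. For every bounded operator $A$ on $X$ with $\lim\|A^n\|^{1/n}<1$ there are bounded operators $U,V$ on $X$ with*
$$A^n=UT^nV\qquad(n\ge0).$$
*Moreover, $A$ is similar to the operator induced by $T$ on a quotient of two invariant subspaces.*

*In case 1, if $X^*$ is separable, the same holds for SOT\*.*

**Theorem B.** *Let $1<p<\infty$, $p\ne2$. All topologies on $\mathcal B(\ell_p)$ between WOT and SOT\* have the same dense sets and the same comeager sets.*

These theorems solve Problems 1 and 2. An SOT\*-typical contraction on complex $\ell_p$, $1<p<\infty$, has no eigenvalue [GMM1]. Hence, for $p\ne2$ and in each of these topologies, a typical contraction satisfies (a)–(c) and has no eigenvalue. This also settles the eigenvalue question for $1<p<2$, left open in [GMM1, GMM2]. Taking $A=0$ shows that quotients cannot in general be replaced by restrictions in (c).

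The last theorem strengthens the genericity theorem of [BG] to an analogue of the Eisner–Mátrai theorem.

**Theorem C.** *There is $\Sigma\in\mathcal B(\mathbb G)$ whose conjugacy class $\{g\Sigma g^{-1}:g\in\operatorname{Iso}(\mathbb G)\}$ is a dense $G_\delta$. Up to isometric conjugacy, the restrictions of $\Sigma$ to its invariant subspaces are exactly the strongly stable contractions on separable Banach spaces.*

### Method

The proof of Theorem A uses Scott Brown's method of successive corrections [Br]. Deducing dilation and reflexivity theorems from systems of equations follows Bercovici, Foiaş and Pearcy [BFP]. The method normally relies on an $H^\infty$ functional calculus, as in the Banach space theorem of Ambrozie and Müller [AM]. Contractions on our spaces need not have one.

Our substitute is Lemma 2.1. It is proved by letting a random walk speed up and slow down the iteration of $T$.

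## 2. A tail inequality

Fix a Banach space $X\neq 0$ and an exponent $p\in[1,\infty]$, with conjugate exponent $p'$. Let $\mathcal P$ be the space of polynomials $f(z)=\sum f_nz^n$ with the norm
$$\|f\|_{\mathcal P}=\sup\{\|f(S)\|: r\ge1,\ S\in\mathcal B(\ell_p^r(X))\}.$$
We have $\max|f_n|\le\|f\|_{\mathcal P}\le\sum|f_n|$. The first inequality follows by testing on nilpotent shifts.

A scalar sequence $a=(a_n)_{n\ge0}$ acts on $\mathcal P$ by $f\mapsto\sum a_nf_n$. Its dual norm satisfies
$$\sup|a_n|\le\|a\|_*\le\sum|a_n|.$$
Let $Q$ be the closure of $\ell_1$ in $\mathcal P^*$. Products of sequences are taken coordinatewise.

For an operator $T$, a vector $x$ and a functional $x^*$, put
$$[x,x^*]_T=(\langle x^*,T^nx\rangle)_{n\ge0}.$$
We omit the subscript when the operator is $T$. If $T\in\mathcal B(X)$, then $\|[x,x^*]\|_*\le\|x\|\|x^*\|$.

**Lemma 2.1.** *For each $N\ge1$ there is $w\in\ell_1$, with $w_n=1$ for $n\le N$ and $|1-w_n|\le3$ for all $n$, such that*
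$$\big\|[x,x^*]-w\,[x,x^*]\big\|_*\le3\,\|T^Nx\|\,\|x^*\|\tag{1}$$
*for all $T\in\mathcal B(X)$, $x\in X$ and $x^*\in X^*$. In particular, $[x,x^*]\in Q$ if $T$ is strongly stable.*

*Proof.* Let $\Pi$ be the symmetric tridiagonal stochastic matrix of order $3N$ with $\Pi_{i,i+1}=1/3$. It is irreducible and aperiodic, so $(\Pi^n)_{ij}\to1/(3N)$ exponentially fast. Put
$$I_0=\{1,\dots,N\},\qquad I_1=\{2N+1,\dots,3N\},\qquad h(i)=\min\{N,\max\{0,i-N\}\}.$$
The function $h$ is 1-Lipschitz, equals $0$ on $I_0$, and equals $N$ on $I_1$.

Define an operator $S$ on $\ell_p^{3N}(X)$ by
$$S_{ij}=\Pi_{ij}\,T^{1+h(j)-h(i)}.$$
Here and below, a term with zero coefficient is read as zero. All other terms have non-negative exponents. We have $\|(S\xi)_i\|\le\sum_j\Pi_{ij}\|\xi_j\|$, and $\Pi$ is doubly stochastic, so $S$ is a contraction. The exponents telescope along paths, which gives
$$(S^n)_{ij}=(\Pi^n)_{ij}\,T^{n+h(j)-h(i)}.$$

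Let $V:X\to\ell_p^{3N}(X)$ place $N^{-1/p}x$ in each coordinate of $I_0$ and zero elsewhere. Let $U\xi=N^{-1/p'}\sum_{i\in I_1}\xi_i$. Both maps are contractions, and
$$US^nV=m_nT^{n-N},\qquad\text{where}\quad m_n=\frac1N\sum_{i\in I_1,\,j\in I_0}(\Pi^n)_{ij}.$$
Here $0\le m_n\le1$, $m_n=0$ for $n\le N$, and $m_n\to1/3$ exponentially fast. So $w_n=1-3m_n$ is summable and has the stated bounds. For every polynomial $f$,
$$f(T)-\sum_nw_nf_nT^n=3\,Uf(S)V\,T^N.$$
Since $\|f(S)\|\le\|f\|_{\mathcal P}$, this proves (1). ∎

## 3. A criterion for invariant subspaces

Let $S$ be a contraction on a Banach space $Z$, let $F\subset Z$ be finite, and let $\varepsilon>0$. Denote by $\mathcal U(S,F,\varepsilon)$ the set of $T\in\mathcal B(X)$ for which there are contractions $J:Z\to X$ and $R:X\to Z$ with
$$\|RJz-z\|<\varepsilon,\qquad\|TJz-JSz\|<\varepsilon\qquad(z\in F).$$
This set is SOT-open. We call $S$ a *local part* of $T$ if $T\in\mathcal U(S,F,\varepsilon)$ for all $F$ and $\varepsilon$.

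A *model family* for $(X,p)$ is a family $\mathcal M$ of strict contractions, acting on arbitrary Banach spaces, with two properties:

- it is closed under finite $\ell_p$-direct sums and under multiplication by rationals in $(0,1)$;
- $\sup_{S\in\mathcal M}\|f(S)\|=\|f\|_{\mathcal P}$ for every polynomial $f$.

Call $T\in\mathcal B(X)$ *rich* if it is strongly stable and, for some $p$ and some model family $\mathcal M$ for $(X,p)$, every member of $\mathcal M$ is a local part of $T$.

**Theorem 3.1.** *A rich contraction on any Banach space $X\ne0$ has properties* (a), (b) *and* (c) *of Theorem A.*

For the rest of this section, fix a rich $T$ together with $p$ and $\mathcal M$.

**Lemma 3.2.** *The set $\mathcal R=\{[z,z^*]_S:S\in\mathcal M,\ \|z\|,\|z^*\|\le1\}$ is norm dense in the unit ball of $Q$.*

*Proof.* The set $\mathcal R$ lies in $\ell_1$ and in the unit ball of $\mathcal P^*$, and it is balanced. It is also convex. Indeed, if $\lambda,\mu>0$ and $\lambda+\mu=1$, then $\lambda[z_1,z_1^*]_{S_1}+\mu[z_2,z_2^*]_{S_2}$ is realized for $S_1\oplus_pS_2$ by the pair
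$$(\lambda^{1/p}z_1,\ \mu^{1/p}z_2),\qquad(\lambda^{1/p'}z_1^*,\ \mu^{1/p'}z_2^*).$$
Since $\mathcal R$ norms $\mathcal P$, the bipolar theorem shows that it is weak\* dense in the unit ball of $\mathcal P^*$.

Let $a\in Q$ with $\|a\|_*\le1$, and take $b^{(k)}\in\mathcal R$ converging to $a$ coordinatewise. For rational $t\in(0,1)$, put $D_ta=(t^na_n)_n$. Then $D_tb^{(k)}\in\mathcal R$, and $D_tb^{(k)}\to D_ta$ in $\ell_1$. Thus $D_ta\in\overline{\mathcal R}$.

The maps $D_t$ are contractions on $\mathcal P^*$, because $\|f(t\,\cdot)\|_{\mathcal P}\le\|f\|_{\mathcal P}$. As $t\to1$ they converge pointwise to the identity on $\ell_1$, hence on $Q$. So $a\in\overline{\mathcal R}$. ∎

**Lemma 3.3.** *Let $a\in Q$ and $\varepsilon>0$, and let $F\subset X$, $F^*\subset X^*$ be finite. There are $y\in X$ and $y^*\in X^*$, both of norm at most $2\|a\|_*^{1/2}$, such that*
$$\|[y,y^*]-a\|_*<\varepsilon,\qquad\|[x,y^*]\|_*<\varepsilon\ \ (x\in F),\qquad\|[y,x^*]\|_*<\varepsilon\ \ (x^*\in F^*).$$

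*Proof.* The case $a=0$ is trivial. By scaling, assume that $\|a\|_*=1$ and that $F,F^*$ lie in the unit balls. Put $\eta=\varepsilon/12$. Choose $b=[z,z^*]_S\in\mathcal R$ with $\|a-b\|_*<\eta$. Choose $N$ so that
$$3\sum_{n\ge N}\|S\|^n<\eta,\qquad\|T^Nx\|<\eta\quad(x\in F).$$
Let $w$ be given by Lemma 2.1. Then $\|b-wb\|_*<\eta$.

The set $K_w=\{wc:\|c\|_\infty\le1\}$ is compact in $\ell_1$. So there is $k$ such that, among any $k$ points of $K_w^{|F|+|F^*|}$, two are within $\eta$ of each other in every component.

Let $\tilde S\in\mathcal M$ be the direct sum of $k$ copies of $S$. Let $z_i,z_i^*$ be the copies of $z,z^*$ in the $i$-th summand. Since $\tilde S$ is a local part of $T$, we can take $J,R$ for the finite set $\{\tilde S^nz_i:n\le L,\ i\le k\}$ and any tolerance $\theta>0$. Put $y_i=Jz_i$ and $y_i^*=R^*z_i^*$. These have norm at most $1$, and for $n\le L$,
$$\|T^ny_i-J\tilde S^nz_i\|\le n\theta,\qquad|\langle y_j^*,T^ny_i\rangle-\delta_{ij}b_n|\le(n+1)\theta.$$
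Since $w\in\ell_1$, taking $L$ large and then $\theta$ small gives
$$\|T^Ny_i\|<\eta,\qquad\|w([y_i,y_j^*]-\delta_{ij}b)\|_*<\eta\qquad(i,j\le k).$$
By (1), it follows that $\|[y_i,y_j^*]-\delta_{ij}b\|_*\le5\eta$.

By the choice of $k$, there are $i\ne j$ such that
$$\|w[x,y_i^*-y_j^*]\|_*\le\eta\quad(x\in F),\qquad\|w[y_i-y_j,x^*]\|_*\le\eta\quad(x^*\in F^*).$$
Put $y=(y_i-y_j)/\sqrt2$ and $y^*=(y_i^*-y_j^*)/\sqrt2$. Then $\|[y,y^*]-a\|_*\le11\eta$. By (1) again, $\|[x,y^*]\|_*$ and $\|[y,x^*]\|_*$ are at most $7\eta$. ∎

**Proposition 3.4.** *Let $d\ge0$ and $\varepsilon>0$, and let $u_i\in X$, $u_i^*\in X^*$ for $1\le i\le d$. Put $a_{ij}=[u_i,u_j^*]$ for $i,j\le d$. Let $a_{ii}\in Q$ be arbitrary for $i>d$, and let all remaining $a_{ij}$ be zero. Then there are $x_i\in X$ and $x_i^*\in X^*$ such that*
$$[x_i,x_j^*]=a_{ij}\qquad(i,j\ge1).$$
*They can be chosen so that $\|x_i-u_i\|,\|x_i^*-u_i^*\|\le\varepsilon$ for $i\le d$, and $\|x_i\|,\|x_i^*\|\le2\|a_{ii}\|_*^{1/2}+\varepsilon$ for $i>d$.*

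*Proof.* Put $\tau_k=\varepsilon2^{-k-2}/(k+1)$. At stage $k\ge d$ we have $x_i,x_i^*$ for $i\le k$ such that the errors $e_{ij}=a_{ij}-[x_i,x_j^*]$ have norm less than $\tau_k^2$. At stage $d$ we take $u_i,u_i^*$. The errors belong to $Q$ by Lemma 2.1.

To pass to stage $k+1$, apply Lemma 3.3 successively to the $k^2$ errors. This gives pairs $y_{ij},y_{ij}^*$ of norm at most $2\tau_k$. Apply it once more, to $a_{k+1,k+1}$, to obtain $x_{k+1},x_{k+1}^*$. In each application, let $F,F^*$ contain all vectors and functionals obtained so far, and use the tolerance $\tau_{k+1}^2/(k+1)^2$. For $i,j\le k$, make the replacements
$$x_i\ \mapsto\ x_i+\sum_{l\le k}y_{il},\qquad x_j^*\ \mapsto\ x_j^*+\sum_{l\le k}y_{lj}^*.$$

On expanding, each new error is a sum of at most $(k+1)^2$ terms, each smaller than the tolerance. So the new errors have norm less than $\tau_{k+1}^2$. Each old vector or functional moves by at most $2k\tau_k\le\varepsilon2^{-k-1}$. Hence they all converge, and the limits have the required properties. ∎

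*Proof of Theorem 3.1.* Write $\mathbf 1_j\in Q$ for the sequence with $1$ in position $j$ and $0$ elsewhere. It has norm $1$.

**(a)** Apply Proposition 3.4 with $d=0$ and $a_{ii}=\mathbf 1_0$ for all $i$. Put
$$M=\overline{\operatorname{span}}\{T^nx_i:n\ge0,\ i\ge1\},\qquad M_0=\overline{TM}.$$
Every $x_j^*$ vanishes on $M_0$, and $\langle x_j^*,x_i\rangle=\delta_{ij}$. So $\dim M/M_0=\infty$. Since $TM\subset M_0$, every intermediate closed subspace is invariant.

**(b)** Let $C$ be a bounded operator preserving every invariant subspace of $T$. Then $Cx\in\overline{\operatorname{span}}\{T^nx:n\ge0\}$ for every $x$, so
$$[x,x^*]=0\quad\Longrightarrow\quad\langle x^*,Cx\rangle=0.\tag{2}$$
By the Hahn–Banach theorem for WOT, it suffices to show that $\sum_{i\le d}[u_i,u_i^*]=0$ implies $\sum_{i\le d}\langle u_i^*,Cu_i\rangle=0$.

Apply Proposition 3.4 with $a_{d+i,d+i}=-[u_i,u_i^*]$ for $i\le d$. Write $y_i=x_{d+i}$ and $y_i^*=x_{d+i}^*$. The brackets $[x_i+y_i,x_i^*+y_i^*]$, $[x_i,y_i^*]$ and $[y_i,x_i^*]$ all vanish. By (2),
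$$\langle x_i^*,Cx_i\rangle=-\langle y_i^*,Cy_i\rangle.$$
Also $[\sum y_i,\sum y_i^*]=0$, and $[y_i,y_j^*]=0$ for $i\ne j$. By (2) again, $\sum\langle y_i^*,Cy_i\rangle=0$. Therefore $\sum_{i\le d}\langle x_i^*,Cx_i\rangle=0$. Letting $\varepsilon\to0$ proves the claim.

**(c)** Apply Proposition 3.4 with $d=0$, listing each $\mathbf 1_j$ infinitely often. We obtain $x_{j,k}$ and $x_{j,k}^*$, for $j\ge0$ and $k\ge1$, of norm at most $3$, with
$$[x_{j,k},x_{i,l}^*]=\delta_{ij}\delta_{kl}\mathbf 1_j.\tag{3}$$

Fix $j$. Pass to a subsequence in $k$ along which both $x_{j,k}$ and $x^*_{j,k}$ converge coordinatewise. Replace $x_{j,k}$ by $(x_{j,2k}-x_{j,2k+1})/\sqrt2$, and do the same for the functionals. This preserves (3) and makes both sequences coordinatewise null, with norms at most $5$. After passing to a further subsequence, the $k$-th term of each sequence is within $2^{-k}$ of the $k$-th term of a disjointly supported sequence bounded by $5$. Consequently
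$$V_je_k=x_{j,k},\qquad U_jx=(\langle x_{j,k}^*,x\rangle)_{k\ge1}$$
define operators on $X$ of norm at most $6$. By (3), $U_iT^nV_j=\delta_{ij}\delta_{nj}I$.

Choose $t$ with $\lim\|A^n\|^{1/n}<t<1$, and put
$$V=\sum_jt^jV_j,\qquad U=\sum_jt^{-j}A^jU_j.$$
Both series converge in norm, and $UT^nV=A^n$ for all $n\ge0$.

Let $M$ be the invariant subspace generated by $VX$. Then $UM=X$, and $UT=AU$ on $M$. So $M\cap\ker U$ is invariant, and $U$ induces the required similarity on $M/(M\cap\ker U)$. ∎

## 4. Proof of Theorem A

By Theorem 3.1, it suffices to show that a typical contraction is rich.

A contraction $T$ is strongly stable exactly when $\inf_n\|T^nx\|=0$ for all $x$ in a fixed countable dense set. This is an SOT-$G_\delta$ condition, and every strict contraction satisfies it. So it is typical for both SOT and SOT\*.

If $S$ acts on a separable space, the condition that $S$ is a local part of $T$ is a countable intersection of conditions $T\in\mathcal U(S,F,\varepsilon)$. It therefore suffices to find a countable model family, acting on separable spaces, for which all the open sets $\mathcal U(S,F,\varepsilon)$ are dense.

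### Case 1

Use the given $p$, with $p=\infty$ for $c_0(Y)$. For each $r$, choose a countable SOT-dense set of strict contractions in $\mathcal B(\ell_p^r(X))$. Close the union of these sets under finite direct sums and multiplication by rationals in $(0,1)$. Since $S\mapsto\|f(S)\|$ is SOT-lower semicontinuous, we obtain a countable model family $\mathcal M$.

Let $S\in\mathcal M$ act on $Z=\ell_p^r(X)$, and let $A\in\mathcal B(X)$. Let $P_m$ be the projection of $X$ onto its first $m$ copies of $Y$. There is a surjective isometry $J_m:Z\to\ker P_m$. Put
$$R_m=J_m^{-1}(I-P_m),\qquad B_m=P_mAP_m+J_mSR_m.$$
Then $B_m$ is a contraction, $R_mJ_m=I$ and $B_mJ_m=J_mS$. So $B_m$ belongs to every $\mathcal U(S,F,\varepsilon)$.

Since $P_m\to I$ strongly, $B_m\to A$ in SOT. If $X^*$ is separable, then $p>1$ and $P_m^*\to I$ strongly, so $B_m\to A$ in SOT\* as well.

### Cases 2 and 3

Take $p=\infty$. Testing on nilpotent shifts gives $\|f\|_{\mathcal P}=\sum|f_n|$. For the same reason, the strict contractions on the spaces $\ell_\infty^k$ with rational matrices form a countable model family.

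Recall the defining property of $\mathbb G$: an isometric embedding of a finite-dimensional space into $\mathbb G$ extends to any finite-dimensional superspace with distortion arbitrarily close to $1$. We need two facts about a finite-dimensional subspace $E\subset X$ and a number $0<\eta<1$.

**(E)** *For every contraction $u:E\to X$ there is $B\in\mathcal B(X)$ with $\|B|_E-u\|\le\eta$.*

The space $u(E)$ lies in a subspace of $X$ that is $(1+\eta)$-isomorphic to some $\ell_\infty^m$. This is standard for $C(K)$. It follows for $\mathbb G$ from the defining property, because $u(E)$ embeds isometrically in $C[0,1]$. By Hahn–Banach, $u$ extends to $X$ with norm at most $1+\eta$. Divide this extension by $1+\eta$.

**(O)** *For every $k$ there is a contraction $J:\ell_\infty^k\to X$ with*
$$\|e+Jz\|\ge(1-\eta)(\|e\|+\|z\|)\qquad(e\in E,\ z\in\ell_\infty^k).$$

For $\mathbb G$, extend the inclusion of $E$ almost isometrically to $E\oplus_1\ell_\infty^k$, and rescale on the second summand.

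For $C(K)$, compactness of the unit sphere of $E$ gives finitely many non-empty open sets $O_i$ with the following property. For each $e\in E$, there are $i$ and a unimodular scalar $\omega$ with $\operatorname{Re}\omega e\ge(1-\eta)\|e\|$ on $O_i$. Choose a finite set $\Gamma$ of unimodular scalars such that $\max_{\gamma\in\Gamma}\operatorname{Re}\gamma\lambda\ge(1-\eta)|\lambda|$ for all scalars $\lambda$.

Each $O_i$ is infinite. So we can choose distinct points $t_{i,\gamma,l}\in O_i$, for $\gamma\in\Gamma$ and $l\le k$, and disjointly supported continuous functions $h_{i,\gamma,l}:K\to[0,1]$ with $h_{i,\gamma,l}(t_{i,\gamma,l})=1$. Put
$$Jz=\sum_{i,\gamma,l}\gamma z_lh_{i,\gamma,l}.$$
Given $e$ and $z$, take $i,\omega$ as above, $l$ with $|z_l|=\|z\|$, and $\gamma$ with $\operatorname{Re}\gamma\omega z_l\ge(1-\eta)\|z\|$. Evaluating at $t_{i,\gamma,l}$ proves (O).

Now let $A\in\mathcal B(X)$ and $S\in\mathcal B(\ell_\infty^k)$, and take $J$ from (O). The formula
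$$u(e+Jz)=(1-\eta)(Ae+JSz)$$
defines a contraction from $E+J\ell_\infty^k$ into $X$. By (E), there is $B\in\mathcal B(X)$ with
$$\|(B-A)|_E\|\le2\eta,\qquad\|BJ-JS\|\le2\eta.$$
By Hahn–Banach, $(1-\eta)J^{-1}$ extends to a contraction $R:X\to\ell_\infty^k$, and $RJ=(1-\eta)I$. Since $A$, $E$ and $\eta$ are arbitrary, each $\mathcal U(S,F,\varepsilon)$ is dense. This proves Theorem A. ∎

## 5. Proof of Theorem B

Following [GMM2], we look for points of continuity of the identity map from WOT to SOT\*. Let $\mathcal O_{j,\varepsilon}$ be the union of all WOT-open sets $\mathcal W\subset\mathcal B(\ell_p)$ for which $\{Te_j:T\in\mathcal W\}$ has diameter at most $\varepsilon$.

**Proposition 5.1.** *If $1<p<\infty$ and $p\ne2$, then each $\mathcal O_{j,\varepsilon}$ is SOT\*-dense.*

This implies Theorem B, as follows. Taking adjoints is a homeomorphism $\mathcal B(\ell_p)\to\mathcal B(\ell_{p'})$ for both WOT and SOT\*. Apply the proposition to $p$ and to $p'$. By Baire's theorem, the points of WOT-to-SOT\* continuity are SOT\*-dense. All these points lie in the SOT\*-closure of any WOT-dense set. So every WOT-dense set is SOT\*-dense, and all intermediate topologies have the same dense sets. Topologies with the same dense sets have the same comeager sets [GMM2, Lemma 2.1].

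The case $p<2$ of the proposition is essentially contained in [GMM1, GMM2]; we include a short proof. The case $p>2$ is the new one.

*Proof of Proposition 5.1.* Let $P_d$ be the coordinate projection onto $E=\ell_p^d$. Every non-empty SOT\*-open set contains a set of the form
$$\{B\in\mathcal B(\ell_p):P_dB=A,\ \|BP_d-A\|<\eta\},\tag{4}$$
where $d\ge j$, $A=P_dAP_d$ is a strict contraction, and $0<\eta<\min\{1,\varepsilon/4\}$. Since WOT is metrizable on $\mathcal B(\ell_p)$, it suffices to find $B$ in (4) such that
$$\limsup_n\|(T_n-B)e_j\|\le\eta\tag{5}$$
for every sequence of contractions $T_n$ converging to $B$ in WOT.

Our $B$ will satisfy $B=PBP$ for a finite coordinate projection $P$. Then $PT_nP\to B$ in norm. Hence, uniformly for $z\in P\ell_p$,
$$
\begin{aligned}
\|(T_n-B)z\|^p&=\|(PT_nP-B)z\|^p+\|T_nz\|^p-\|PT_nPz\|^p\\
&\le\|z\|^p-\|Bz\|^p+o(1)\|z\|^p.
\end{aligned}\tag{6}
$$
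For $x\in E$ put $\Delta(x)=\|x\|^p-\|Ax\|^p$. Since $A$ is strict, $\Delta(x)\ge c\|x\|^p$ for some $c>0$.

**The case $p>2$.** Let $\mathcal L$ be the cone of functions on $E$ of the form $g(x)=\sum_{i=1}^s|\rho_i(x)|^p$, with $s$ finite and $\rho_i\in E^*$. Put
$$\beta=\sup\{g(e_j):g\in\mathcal L,\ g\le\Delta\}.$$
Fix $g=\sum_{i\le s}|\rho_i|^p\le\Delta$ with $g(e_j)>\beta-\eta^p$.

Let $m$ be a power of $2$ with $m^{2-p}<\eta^p$, and let $H$ be the Sylvester–Hadamard matrix of order $m$. Its rows are orthogonal sign vectors $h_l=(1,v_l)$, and $\sum_lv_l=0$. The matrix $G=m^{-1/p'}H$ is a contraction on $\ell_p^m$, because
$$\|Hy\|_p\le\|Hy\|_2=m^{1/2}\|y\|_2\le m^{1/p'}\|y\|_p.$$
Moreover, $\|Ge_1\|^p=m^{2-p}$ and $\|Gh_l\|^p=m=\|h_l\|^p$.

For $x\in E$ and $y_1,\dots,y_s\in\ell_p^{m-1}$, define
$$B(x,y_1,\dots,y_s)=\big(Ax,\ G(\rho_1(x),y_1),\ \dots,\ G(\rho_s(x),y_s)\big).$$
Let $B$ vanish on the remaining coordinates. The $p$-th power of the norm of the right side is at most $\|Ax\|^p+g(x)+\sum\|y_i\|^p$, so $B$ is a contraction. Also $P_dB=A$, and $\|(B-A)x\|^p=m^{2-p}g(x)\le m^{2-p}\|x\|^p$ for $x\in E$. Thus $B$ lies in (4).

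Put $L_lx=(x,\rho_1(x)v_l,\dots,\rho_s(x)v_l)$. Then
$$\|L_lx\|^p=\|x\|^p+(m-1)g(x),\qquad\|BL_lx\|^p=\|Ax\|^p+mg(x).$$
Fix $l$ and let $g_n(x)=\|(T_n-B)L_lx\|^p$. By (6) and the lower bound on $\Delta$,
$$g+g_n\le(1+o(1))\Delta\quad\text{on }E.$$
The function $g_n$ is an increasing limit of members of $\mathcal L$. So the definition of $\beta$ gives $g(e_j)+g_n(e_j)\le(1+o(1))\beta$. Therefore
$$\limsup_n\|(T_n-B)L_le_j\|\le\eta\quad\text{for each }l.$$
Since $e_j=\frac1m\sum_lL_le_j$, we obtain (5).

**The case $p<2$.** Let $\kappa^p=\min\{\Delta(x):x\in E,\ x_j=1\}$, and let the minimum be attained at $u$. Then $0<\kappa\le1$ and $\kappa^p|x_j|^p\le\Delta(x)$ on $E$. Choose $\alpha,\alpha'>0$ with $\alpha<\eta$ and $\alpha^{p'}+(\alpha')^{p'}=1$. For $x\in E$ and a scalar $y$, put
$$B(x,y)=(Ax,\ \alpha\kappa x_j+\alpha'y),$$
and let $B$ vanish on the remaining coordinates. By Hölder's inequality, $B$ is a contraction, and it lies in (4).

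The equality case of Hölder's inequality gives $y_0$ such that $z=(u,y_0)$ satisfies $\|Bz\|=\|z\|$. By (6), $(T_n-B)z\to0$. Now apply (6) to $z\pm te_j$, where $0<t<1$. Averaging over the two signs and using the convexity of $\|B\,\cdot\,\|^p$, we get
$$t^p\limsup_n\|(T_n-B)e_j\|^p\le\frac{(1+t)^p+(1-t)^p}{2}-1=O(t^2).$$
Letting $t\to0$ proves (5). ∎

## 6. Proof of Theorem C

We use the following facts about $\mathbb G$.

**(G1)** Every separable real Banach space embeds isometrically in $\mathbb G$. Every isometric embedding $\mathbb G\to\mathbb G$ is an SOT-limit of surjective isometries. See [KS]; the second statement follows from Theorem 1.1 there.

**(G2)** If $S$ is a contraction on a closed subspace $Z\subset\mathbb G$, then there are $B_k\in\mathcal B(\mathbb G)$ with $B_kz\to Sz$ for all $z\in Z$. This follows from (E) in Section 4.

**(G3)** If moreover $S$ is strongly stable, then any such sequence satisfies $\sup_n\|B_k^nz-S^nz\|\to0$ for all $z\in Z$. Indeed, $B_k^nz\to S^nz$ for each $n$. If $\|S^Nz\|<\varepsilon$, then for large $k$ both orbits have norm less than $\varepsilon$ from time $N$ on.

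We also use two theorems about a continuous action of a Polish group on a Polish space.

- **Rosendal's criterion** [BMT, Proposition 3.2]. Suppose the action is topologically transitive. Suppose also that, for every identity neighbourhood $V$, every non-empty open set contains a non-empty open set $W$ such that $V\cdot W_1\cap W_2\ne\emptyset$ for all non-empty open $W_1,W_2\subset W$. Then there is a comeager orbit.
- **Effros's theorem** [Ga, Section 3.2]. A non-meager orbit is $G_\delta$. If $x$ is in such an orbit and $V$ is an identity neighbourhood, then $V\cdot x$ is a neighbourhood of $x$ in the orbit.

Let $\operatorname{Iso}(\mathbb G)$ act on $\mathcal B(\mathbb G)$ by $g\cdot T=gTg^{-1}$. For finite $F\subset\mathbb G$, put
$$V(F,\varepsilon)=\{g:\|gx-x\|<\varepsilon\text{ for all }x\in F\},\qquad d_F(T_1,T_2)=\sup_{x\in F,\ n\ge0}\|T_1^nx-T_2^nx\|.$$
The next lemma is a dynamical version of the amalgamation used in [KS].

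**Lemma 6.1.** *Suppose $d_F(T_1,T_2)<\varepsilon$, and let $W_i$ be an open neighbourhood of $T_i$ for $i=1,2$. Then $g\cdot W_1\cap W_2\ne\emptyset$ for some $g\in V(F,\varepsilon)$.*

*Proof.* Put $\delta=d_F(T_1,T_2)$. Let $D$ be the set of pairs $(\varphi_1,\varphi_2)$ of functionals on $\mathbb G$, each of norm at most $1$, such that
$$|\varphi_1(T_1^nx)-\varphi_2(T_2^nx)|\le\delta\qquad(x\in F,\ n\ge0).$$
Let $Z$ be the Hausdorff completion of $\mathbb G\oplus\mathbb G$ for the seminorm
$$\|(x_1,x_2)\|=\sup_{(\varphi_1,\varphi_2)\in D}|\varphi_1(x_1)+\varphi_2(x_2)|.$$

The set $D$ contains every pair $(\varphi,\varphi)$ with $\|\varphi\|\le1$. So the coordinate maps $j_1,j_2:\mathbb G\to Z$ are isometric. The set $D$ is invariant under $(T_1^*,T_2^*)$. So $T_1\oplus T_2$ induces a contraction $S$ on $Z$ with $Sj_i=j_iT_i$. Taking $n=0$ shows that $\|j_1x-j_2x\|\le\delta$ for $x\in F$.

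Embed $Z$ isometrically in $\mathbb G$. Take $B_k$ from (G2), and take surjective isometries $g_{i,k}\to j_i$ from (G1). For each $x\in\mathbb G$,
$$\|g_{i,k}^{-1}B_kg_{i,k}x-T_ix\|=\|B_kg_{i,k}x-g_{i,k}T_ix\|\longrightarrow\|Sj_ix-j_iT_ix\|=0.$$
So for large $k$ we have $g_{i,k}^{-1}B_kg_{i,k}\in W_i$ for $i=1,2$. The isometry $g=g_{2,k}^{-1}g_{1,k}$ conjugates the first of these operators to the second. For large $k$ it also satisfies $\|gx-x\|=\|g_{1,k}x-g_{2,k}x\|<\varepsilon$ on $F$. ∎

*Proof of Theorem C.* Lemma 6.1 with $F=\{0\}$ gives topological transitivity. Fix $F$ and $\varepsilon$. Every non-empty open set contains a strict contraction. By (G3) with $Z=\mathbb G$, that contraction has an open neighbourhood of $d_F$-diameter less than $\varepsilon$. Lemma 6.1 now verifies Rosendal's criterion. Hence there is a dense $G_\delta$ orbit $\mathcal O$. Fix $\Sigma\in\mathcal O$.

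Strong stability is typical and is preserved by conjugacy. So $\Sigma$ and all its restrictions are strongly stable.

For the converse, we first show that
$$T_1,T_2\in\mathcal O,\quad d_F(T_1,T_2)<\varepsilon\quad\Longrightarrow\quad T_2\in V(F,3\varepsilon)\cdot T_1.\tag{7}$$
Let $V=V(F,\varepsilon)$. By Effros's theorem, there are open neighbourhoods $W_i$ of $T_i$ with $W_i\cap\mathcal O\subset V\cdot T_i$. Lemma 6.1 gives $g\in V$ such that the open set $g\cdot W_1\cap W_2$ is non-empty. This set meets $\mathcal O$, so $gv_1\cdot T_1=v_2\cdot T_2$ for some $v_1,v_2\in V$. Since $v_2^{-1}gv_1\in V(F,3\varepsilon)$, (7) follows.

Now let $S$ be a strongly stable contraction on a separable Banach space $Z$, which we regard as a subspace of $\mathbb G$. By (G2) and the density of $\mathcal O$, there are $T_k\in\mathcal O$ with $T_kz\to Sz$ for all $z\in Z$. Let $F_1\subset F_2\subset\cdots$ be finite subsets of $Z$ with dense union. By (G3), we may pass to a subsequence with $d_{F_k}(T_k,T_{k+1})<2^{-k}$.

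By (7), there are $h_k\in V(F_k,3\cdot2^{-k})$ with $h_k\cdot T_{k+1}=T_k$. Put $g_k=h_1\cdots h_{k-1}$. Then
$$g_kT_k=T_1g_k,\qquad\|g_{k+1}z-g_kz\|<3\cdot2^{-k}\quad(z\in F_k).$$
So $g_k|_Z$ converges pointwise to an isometric embedding $j:Z\to\mathbb G$, and $jS=T_1j$. Since $T_1$ is conjugate to $\Sigma$, the operator $S$ is isometrically conjugate to a restriction of $\Sigma$. ∎
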